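# Nodal counts distinguish rectangular drums from their neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** The numbers of nodal domains of the Dirichlet eigenfunctions are known to tell one rectangle from another. We prove that they also tell a rectangle from nearby drums that need not be separable. Every rectangle is determined up to similarity among nearby convex domains, and a single nodal count forces such a domain to be rectangular. Almost every rectangle is also determined among nearby curvilinear quadrilaterals, convex or not, with a power-law error bound when only finitely many counts are given.

## I. INTRODUCTION

The vibrations of a planar drum $\Omega$ are described by

$$-\Delta u_j=E_ju_j,\qquad u_j|_{\partial\Omega}=0,\qquad E_1<E_2\le\cdots .$$

Weyl's law recovers the area from the levels $E_j$. Kac asked whether they fix the shape [1], and in general they do not [2].

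A second sequence attached to the drum consists of the nodal counts $\nu_j$, the numbers of connected components of $\{u_j\ne0\}$. Blum, Gnutzmann and Smilansky used their statistics to separate integrable from chaotic drums [3]. Smilansky and Sankaranarayanan then found, by an asymptotic calculation, that the distribution of $\nu_j/j$ in a finite energy window reveals the aspect ratio of a rectangle [4]. Trace formulas [5] and an inversion for surfaces of revolution [6] followed. Klawonn proved uniqueness within the classes of rectangles, flat Klein bottles and flat tori of dimension two and three [7]. For four-dimensional tori there are counterexamples [8].

These uniqueness results assume that the unknown drum belongs to a family in which the variables separate. Outside such families nodal crossings are unstable [9]. Beck, Gupta and Marzuola [10] and Lyons [11] described how a crossing of a rectangle opens under perturbations satisfying a nondegeneracy condition. An inverse theorem has to treat every perturbation, including those that open nothing.

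We remove the separability assumption near a rectangle, in two settings.

(*a*) For every rectangle, a single nodal count characterizes the rectangles among all nearby convex domains. For example, **a convex domain close to a square whose eleventh eigenfunction has nine nodal domains is exactly a rectangle.** The full sequence then fixes the aspect ratio.

(*b*) For almost every aspect ratio, the nodal sequence determines the rectangle among all nearby smooth curvilinear quadrilaterals. The first $N$ counts do so to within $O(N^{-5/8})$.

Shapes are always understood up to similarity, and no symmetry is assumed. The precise statements are collected in Section V. We know of no earlier uniqueness theorem for nodal counts that allows general non-separable planar competitors.

The proof of (*b*) compares the drum with a nearest separable one and uses interpolation. This strategy comes from the work of Avila, De Simoi and Kaloshin on integrable billiards [12]. We also use the pair correlation theorem of Eskin, Margulis and Mozes [13].

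## II. RECTANGLES

Let $R$ have sides $\pi$ and $\pi/\alpha$, and put $\beta=\alpha^2$. Rescaling $y$ turns $R$ into $Q=(0,\pi)^2$ and $\Delta$ into $L=\partial_x^2+\beta\partial_y^2$. The mode $v=(n,m)$ has

$$E_v=n^2+\beta m^2,\qquad \nu(v)=nm .$$

The *nodal sequence of $R$* lists these products by increasing energy, with ties in any fixed order. For a competing drum, any real orthonormal eigenbasis is allowed. Positive constants $c,C$ depend only on $\alpha$ unless indicated.

We use the diagonal modes

$$\psi=\sin nx\,\sin ny,\qquad \lambda=(1+\beta)n^2 .$$

Call $n$ *admissible* if $\lambda$ is a simple level, and denote its rank by $J$. For irrational $\beta$ every $n$ is admissible. For $\beta=a/b$ every prime $n\equiv-1\pmod{4ab}$ is admissible. Indeed, $-ab$ is a quadratic non-residue modulo $n$, so $bj^2+al^2=(a+b)n^2$ forces $n$ to divide $j$ and $l$, whence $j=l=n$. Thus there are always infinitely many admissible primes.

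### A. Crossings

The nodal lines of $\psi$ bound $n^2$ cells and meet at *crossings* $p$, which are nondegenerate saddles. Remove a margin of width $cn^{-3}$ from each cell and call the remainder its *core*.

Let $u$ be an eigenfunction of a neighbouring drum, with level below $2\lambda$, which is $C^2$-close to $\psi$ on the convex hull of the cores. By the Faber–Krahn inequality its nodal domains have area at least a constant times $n^{-2}$. For small $c$, each of them must therefore meet a core. Since $u$ has constant sign on each core, $\nu(u)\le n^2$. This semicontinuity is well known; see, for example, [14].

Near each $p$ there is a saddle $p_u$ of $u$. If $u(p_u)>0$, take the diagonal segment through $p_u$ along which $u$ is convex. On it $u$ is positive, so it joins two cores. The case $u(p_u)<0$ is similar. Hence

$$\nu(u)\le n^2,\qquad \nu(u)=n^2\ \Longrightarrow\ u(p_u)=0\ \text{ for all }p. \tag{1}$$

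Closeness of order $n^{-C}$ suffices throughout.

### B. Test functions

For admissible $n$ and integers $1\le\rho,\sigma<n$, set

$$G=\sum_{j\equiv n+\rho}\ \sum_{l\equiv n+\sigma}\frac{\sin jx\,\sin ly}{j^2+\beta l^2-\lambda},$$

where $j,l\in\mathbb Z$ and congruences are modulo $2n$. No denominator vanishes, and $G\perp\psi$. Poisson summation gives, on $Q$,

$$(-L-\lambda)G=\sum_p t_p\delta_p,\qquad t_p=\frac{\pi^2}{n^2}\sin\big((n+\rho)p_x\big)\sin\big((n+\sigma)p_y\big).$$

The function $G$ is odd and periodic in each variable and has no source on $\partial Q$. It is therefore smooth near $\partial Q$, including the corners.

Put $\kappa_j^2=n^2+(n^2-j^2)/\beta$. The partial fraction expansion of the cotangent gives the symmetric sum

$$c_j:=-\sum_{l\equiv n+\sigma}\frac{l}{l^2-\kappa_j^2}=\frac{\pi}{2n}\,\frac{\sin(\pi\sigma/n)}{\cos(\pi\sigma/n)+\cos(\pi\kappa_j/n)} .$$

Define

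$$F(t)=\sin nt\sum_{j\equiv n+\rho}c_j\sin jt=\frac12\sum_{j\equiv n+\rho}c_j\big[\cos(j-n)t-\cos(j+n)t\big]. \tag{2}$$

A tilde denotes the exchange of horizontal and vertical, that is, $(\beta,\rho,\sigma)\to(1/\beta,\sigma,\rho)$. Then

$$\beta\,\partial_yG\,\partial_y\psi\big|_{y=0}=-nF(x),\qquad \partial_xG\,\partial_x\psi\big|_{x=0}=-n\tilde F(y). \tag{3}$$

On the opposite sides there are additional factors $(-1)^\sigma$ and $(-1)^\rho$.

Number the bottom, top, left and right sides $1,2,3,4$. An inward displacement $h_i$ of side $i$ defines the functional $\ell_i(f)=\int_0^\pi h_if\,dt$. We shall see that the opening of the crossings is measured by

$$I_{\rho\sigma}=\big(\ell_1+(-1)^\sigma\ell_2\big)(F)+\big(\ell_3+(-1)^\rho\ell_4\big)(\tilde F). \tag{4}$$

### C. Large $n$

Let $\rho,\sigma\le\Gamma$ and $n\ge C\Gamma$. Write $c_\pm=c_{\rho\pm n}$ and $D=\rho^2-\beta^2\sigma^2$. From

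$$\kappa_{\rho\pm n}=n\mp\frac\rho\beta-\frac{(1+\beta)\rho^2}{2\beta^2n}+O(\Gamma^3/n^2)$$

we obtain

$$\frac{\beta^2\sigma}{c_\pm}=D\pm\frac{(1+\beta)\rho^3}{\beta n}+O\Big(\frac{\Gamma^4}{n^2}\Big),\qquad
\frac{\rho}{\tilde c_\pm}=-D\pm\frac{(1+\beta)\beta^2\sigma^3}{n}+O\Big(\frac{\Gamma^4}{n^2}\Big). \tag{5}$$

All other indices have $|j|>2n$, so $\kappa_j^2\le(1-3/\beta)n^2$. Consequently

$$|c_j|\le C\Gamma n^{-2}e^{-c|j|/n}\qquad(|j|>2n), \tag{6}$$

and likewise for $\tilde c_j$. Set

$$\Theta=\frac{2\beta(1+\beta)\rho\sigma}{nD^2}\quad(D\neq0),\qquad \Theta=-\frac{2n}{(1+\beta)\rho^2\sigma^2}\quad(D=0).$$

For fixed $\rho,\sigma$, equation (5) gives in both cases

$$\begin{gathered}
c_+-c_-=-\Theta\rho^2\big(1+O(1/n)\big),\qquad \tilde c_+-\tilde c_-=-\Theta\beta\sigma^2\big(1+O(1/n)\big),\\
\rho|c_\pm|+\sigma|\tilde c_\pm|\le n|\Theta|\big(C|D|+O(1/n)\big).
\end{gathered} \tag{7}$$

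The $O$-terms depend on $\rho,\sigma$, but $C$ does not.

## III. CONVEX DRUMS

Fix an admissible $n$. Suppose that a sequence of convex non-rectangles $\Omega$ tends to $R$ in Hausdorff distance and has $\nu_J=n^2$. We derive a contradiction when $n$ is large, passing to subsequences freely.

By domain monotonicity and interior estimates, the levels converge. Suitably normalized, $u_1$ and $u=u_J$ converge to $\varphi=\sin x\sin y$ and $\psi$, in $L^2$ and smoothly on compact subsets.

### A. A limit on the boundary

We first show that $q=u/u_1$ is uniformly Lipschitz, following Singer, Wong, Yau and Yau [15]. Work in Euclidean coordinates, and assume for the moment that $\partial\Omega$ is smooth with curvature $\varkappa>0$. Then $q$ is smooth up to the boundary and has zero normal derivative [15]. It satisfies $\mathcal Lq=-\gamma q$, where

$$\mathcal L=\Delta+2\nabla\log u_1\cdot\nabla,\qquad\gamma=E_J-E_1 .$$

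Since $\log u_1$ is concave [16], the function $Z=|\nabla q|^2+2\gamma q^2$ satisfies

$$\tfrac12\mathcal LZ\ge\gamma\big(|\nabla q|^2-2\gamma q^2\big).$$

Its outward normal derivative is $-2\varkappa|\nabla q|^2$. Examining a maximum of $Z$ gives $|\nabla q|\le2\sqrt\gamma\,\|q\|_\infty$.

Thus $|q|\ge\frac12\|q\|_\infty$ somewhere in a fixed compact subset of $R$, where $q$ is uniformly bounded. This bounds both $q$ and $\nabla q$. The bounds pass to all nearby convex domains by approximation. In particular, $q\to\psi/\varphi$ uniformly up to the boundary.

Take a supporting line of $\Omega$ at the boundary point below the centre of $R$. Circumscribe a rectangle with one side on that line, and map it affinely onto $Q$. Now $\Omega\subsetneq Q$ touches all four sides, and it touches the bottom at a point tending to $(\pi/2,0)$. The operator becomes $L'=\partial_x^2+\beta'\partial_y^2$ with $\beta'\to\beta$. Put

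$$\lambda'=(1+\beta')n^2,\qquad \epsilon=E_1-1-\beta'>0 .$$

Let $dm\ge0$ be the inward conormal derivative of $u_1$ times arclength on $\partial\Omega$. Dirichlet eigenfunctions of convex domains lie in $H^2$ [17], so Green's formula applies. It gives

$$\epsilon^{-1}\int\varphi\,dm=\langle\varphi,u_1\rangle\to\pi^2/4 .$$

Hence $\varphi\,dm/\epsilon$ converges weakly to a **nonzero** positive measure $\mu$ on $\partial Q$. Green's formula also gives

$$\langle(-L'-\lambda')f,u\rangle=(E_J-\lambda')\langle f,u\rangle-\int fq\,dm . \tag{8}$$

Taking $f=\psi$ shows that $E_J-\lambda'=O(\epsilon)$.

Next take the Dirichlet solution $f\perp\psi$ whose source is $\partial_x\delta_p$ or $\partial_y\delta_p$. It exists because $\nabla\psi(p)=0$, and odd reflection shows that $f/\varphi$ is uniformly bounded near $\partial Q$. So (8) gives $\nabla u(p)=O(\epsilon)$. Thus $p_u-p=O(\epsilon)$, and (1) implies $u(p)=O(\epsilon^2)$.

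Finally take $f=G$, formed with $\beta'$, and divide (8) by $\epsilon$. Since $G\perp\psi$, the limit is

$$\int G\psi\,\varphi^{-2}\,d\mu=0 . \tag{9}$$

To identify $\mu$, write the lower boundary of $\Omega$ as $y=\epsilon h(x)$, with $h\ge0$ convex. There $dm\to\beta\sin x\,dx$ weakly, again by Green's formula. The mass bound shows that the minimum of $h$ over each fixed subinterval stays bounded. By convexity, $h$ is locally bounded on $(0,\pi)$ and converges locally uniformly to a convex $h_1\ge0$. So $d\mu=\beta h_1\sin^2x\,dx$ on the open bottom side. The other sides are analogous, without the factor $\beta$ on the vertical ones.

There may also be atoms at the corners. We include these in $\ell_1,\ell_2$ as nonnegative multiples of the endpoint values of $f/\sin^2t$. By (3), equation (9) then reads

$$I_{\rho\sigma}=0\qquad(1\le\rho,\sigma<n). \tag{10}$$

### B. The limiting sides are straight

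Put $h=h_1+h_2$, and let $M\ge0$ be the total weight of the atoms. Two integrations by parts give

$$e(N):=(\ell_1+\ell_2)(\cos2t-\cos2Nt)=\tfrac12\int W_N\,dh''+2(N^2-1)M, \tag{11}$$

where $dh''$ is the nonnegative second-derivative measure and

$$W_N=\sin^2t-\frac{\sin^2Nt}{N^2}=\frac{2\sin^2t}{N^2}\sum_{a,b=1}^N\sin^2\big((a-b)t\big).$$

For unbounded $h$, justify (11) by writing $h$ as an affine function plus a positive superposition of hinge functions. Fubini's theorem applies because $\int h\sin^2t\,dt<\infty$.

For $N\ge2$,

$$c\min(\sin^2t,\,N^2\sin^4t)\le W_N\le\min\Big(\sin^2t,\ \frac{N^2-1}{3}\sin^4t\Big). \tag{12}$$

The lower bound follows from the sum when $t\le\pi/2N$, and from $N\sin t\ge\sqrt2$ when $\pi/2N\le t\le\pi/2$. Thus $e(N)\ge0$, with equality only if $M=0$ and $h_1,h_2$ are affine. Also $e(N)\le C(1+N^2/n^2)e(n)$.

To control contributions from near the corners, define

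$$z=\int\min\Big(n^2\sin^4t,\ \frac{\sin t}{n}\Big)dh''+n^2M .$$

By (12), $z\le Ce(n)$. For fixed $r$ and large $n$ we claim that

$$|e(n\pm r)-e(n)|\le\frac{Cr}{n}z,\qquad X_r:=e(n)-e(r)\ge cz-\frac{C_r}{n}e(n), \tag{13}$$

with $c,C$ independent of $r$. The first bound follows from $|\partial_NW_N|\le C\min(Nt^4,t/N^2)$ on $(0,\pi/2]$.

For the second, (12) gives $W_r\le W_n/2$ wherever $\sin t\le\delta_r$, for a small $\delta_r>0$. Elsewhere $W_n-W_r\ge-n^{-2}$, the weight in $z$ is at most $1/n$, and $W_n$ is bounded below. The atoms satisfy both bounds directly.

Take $\rho=2r$, $\sigma=2s$. By (2) and (6),

$$2(\ell_1+\ell_2)(F)=c_+[e(n+r)-e(r)]-c_-[e(n-r)-e(r)]+O\big(n^{-2}e(n)\big).$$

Add the vertical contribution, divide by $\Theta$, and use (7), (10) and (13). With $\Sigma=e(n)+\tilde e(n)$, this gives

$$|\rho^2X_r+\beta\sigma^2\tilde X_s|\le C|D|(z+\tilde z)+C_{r,s}\Sigma/n . \tag{14}$$

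We use (14) twice. First fix $r/s$ so close to $\beta$ that $|D|$ is a sufficiently small multiple of $\min(\rho^2,\beta\sigma^2)$. The lower bound in (13) absorbs the first term on the right, and $z+\tilde z\le C\Sigma/n$.

Then take $r=s=1$. Since $X_1=e(n)$, we get $\Sigma\le C\Sigma/n$. Therefore $\Sigma=0$ for $n\ge n_0(\alpha)$. All four $h_i$ are affine, and there are no atoms.

### C. The limiting sides are not tilted

For affine $h_i$, equation (2) gives $\ell_i(F)=0$ when $\rho$ is even. For $\rho=1$ it gives $\ell_i(F)=-h_i'P_\sigma$, where

$$P_\sigma=\sum_jc_j\Big[\frac1{(j-n)^2}-\frac1{(j+n)^2}\Big]=c_+-c_-+O\Big(\frac{1+|c_+|+|c_-|}{n^2}\Big).$$

By (7), $P_1,P_2,\tilde P_1,\tilde P_2$ are nonzero for large $n$. The equations $I_{12}=I_{21}=I_{11}=0$ become

$$h_1'+h_2'=0,\qquad h_3'+h_4'=0,\qquad (h_1'-h_2')P_1+(h_3'-h_4')\tilde P_1=0 .$$

Our normalization gives $h_1(\pi/2)=0$. Since $h_1\ge0$, we have $h_1'=0$, so all four $h_i$ are constant.

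If one of these constants were positive, the supporting line of $\Omega$ over the midpoint of that side would have slope $o(\epsilon)$ and distance of order $\epsilon$ from the side. Then $\Omega$ could not touch that side. Hence $\mu=0$, which is the required contradiction.

### D. The square

For $\beta=1$ we may take $n=3$. The level $18$ is simple and has rank $11$. Up to a positive factor, $c_j$ equals

$$f_j=\Big[\cos\Big(\frac\pi3\sqrt{18-j^2}\Big)+\cos\frac{\pi\sigma}3\Big]^{-1},$$

and $0<f_j<9e^{-|j|}$ for $|j|\ge7$.

For $\rho=\sigma=2$ we have $f_{-1}<-1$ and $f_5>0$. Since $W_2=\sin^4t$, equation (12) gives $e(N)\le N^2e(2)/3$. Therefore

$$\sum_jf_j\Big[e\Big(\frac{|j+3|}2\Big)-e\Big(\frac{|j-3|}2\Big)\Big]\ge\tfrac12e(2),$$

and $I_{22}=0$ forces $e(2)=\tilde e(2)=0$.

For $\rho=1$, $P_\sigma$ is a positive multiple of $-\frac{24}{25}f_{-2}+\frac{48}{49}f_4$ plus a remainder of modulus below $0.01$. If $\sigma=1$, then $f_{-2}<-2$ and $f_4>1$, so $P_1>0$. If $\sigma=2$, then $-1<f_{-2}<0$ and $f_4<-2$, so $P_2<0$. The same contradiction follows.

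## IV. CURVILINEAR DRUMS

We now drop convexity. Assume that $\beta$ is *Diophantine*, meaning that $|\beta-a/b|\ge cb^{-C}$ for all fractions $a/b$. For small $h=(h_1,\dots,h_4)\in C^k[0,\pi]^4$, let $\Omega_h$ be the drum corresponding to the image of $Q$ under

$$\Phi_h(x,y)=\Big(x+\big(1-\tfrac x\pi\big)h_3(y)-\tfrac x\pi h_4(y),\ \ y+\big(1-\tfrac y\pi\big)h_1(x)-\tfrac y\pi h_2(x)\Big).$$

Every quadrilateral whose sides are $C^k$-close to those of $R$ has a unique such description. The integer $k$ will be chosen large in terms of $\alpha$.

Let $\epsilon$ be the least value of $\|h\|_{C^4}$ among the similar copies of a drum. We shall rule out a sequence of drums for which

$$\|h\|_{C^k}\to0,\qquad \nu_j(\Omega_h)=\nu_j(R)\ \ (j\le N),\qquad N\epsilon^{8/5}\to\infty . \tag{15}$$

Replace each drum by a copy with $\|h\|_{C^4}=\epsilon$. The similarities involved approach symmetries of $R$, so (15) is preserved.

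### A. Separable neighbours

For small $b\in\mathbb C$ and $d\in\mathbb R$, let the entire function $f(\zeta)$ solve

$$f'''=d\,f',\qquad f(0)=0,\quad f'(0)=1,\quad f''(0)=b .$$

Then $\partial_x\partial_y|f'|^2=-2\,\mathrm{Im}(f'''\overline{f'})=0$. Let $R'$ be the centred rectangle with sides $\pi$ and $\pi/\sqrt{\beta'}$. After a change of scale, the eigenvalue equation of $f(R')$ pulls back to

$$-\Delta u=E\,[1+U(x)+V(y)]\,u\quad\text{on }R',$$

where the means $\langle U\rangle$ and $\langle V\rangle$ vanish. Put $\omega=|b|+|d|$. From $|f'|^2=1+2\,\mathrm{Re}(b\zeta)+d(x^2-y^2)+O(\omega^2)$ we get

$$\|U\|_{C^2}+\|V\|_{C^2}\le C\omega,\qquad\langle U^2\rangle+\langle V^2\rangle\ge c\omega^2 . \tag{16}$$

Let $a_n(E)$ and $\tilde a_m(E)$ be the Dirichlet eigenvalues of $-\partial_x^2-EU$ and $-\partial_y^2-EV$. They are $C\omega$-Lipschitz in $E$. The levels of the drum are therefore the unique roots $E'_v$ of $E=a_n(E)+\tilde a_m(E)$. Their product eigenfunctions have $nm$ nodal domains, and

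$$|E'_v-E_v|\le C(|\beta'-\beta|+\omega)E_v . \tag{17}$$

Including the four parameters of a similarity, we obtain a smooth family $h(\tau)$, $\tau\in\mathbb R^8$, with $h(0)=0$.

Its derivative at $0$ is injective. The velocity fields are holomorphic cubics plus a vertical stretch, so their components are harmonic polynomials. If such a field is tangent to $\partial R$, each component vanishes on two parallel lines. It is then periodic by reflection, and hence zero.

### B. Reduction to a separable drum

Pull the eigenvalue problem back by $\Phi_h$. Its coefficients depend analytically on $h\in C^4$. The Diophantine condition separates $\lambda$ from the other levels by $n^{-C}$. The resolvent series therefore gives an eigenfunction which is analytic in $h$ on a ball of radius $n^{-C}$, with $H^1$ norm at most $n^C$. Interior Schauder estimates and Cauchy's inequalities give polynomial bounds in $C^3$, on the convex hull of the cores, for it and its $h$-derivatives.

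By the implicit function theorem, its saddle values $\Psi_p(h)$ are defined on a ball of radius $n^{-C}$ and satisfy $\|D^2\Psi_p\|\le n^C$ there. Since $\nabla\psi(p)=0$, the derivative $D\Psi_p(0)g$ is the value at $p$ of the shape derivative $w$. This solves $(-L-\lambda)w=\dot\lambda\psi$, with $w=-g_1\partial_y\psi$ on the bottom and similarly on the other sides. Green's formula and (3) give

$$\sum_pt_p\,D\Psi_p(0)g=nI_{\rho\sigma}(g). \tag{18}$$

Write $\hat g_i(l)=\int_0^\pi g_i\cos lt\,dt$, and put

$$Y_{\rho\sigma}(g)=\rho^2\big[\hat g_1+(-1)^\sigma\hat g_2\big](\rho)+\beta\sigma^2\big[\hat g_3+(-1)^\rho\hat g_4\big](\sigma).$$

Every frequency in (2) other than $\rho$ is at least $n$, and $|\hat g_i(l)|\le C\|g\|_{C^2}/l^2$. For $\Gamma\ge2$ and $\rho,\sigma\le\Gamma$ we have $|D|\ge\Gamma^{-C}$. So for $n\ge\Gamma^C$, equations (5) and (6) give

$$|Y_{\rho\sigma}(g)|\le\Gamma^C\big(n|I_{\rho\sigma}(g)|+\|g\|_{C^2}/n\big). \tag{19}$$

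Let $\Pi g\in\mathbb R^8$ consist of the four numbers $\hat g_i(0)$ together with $\hat g_1(1),\hat g_1(2),\hat g_2(1),\hat g_2(2)$. Suppose $\Pi g=0$. Then $Y_{1\sigma},Y_{2\sigma}$ determine the coefficients of $g_3,g_4$, after which $Y_{\rho1},Y_{\rho2}$ determine those of $g_1,g_2$. Thus

$$\|g\|_{L^2}\le C\max_{\rho,\sigma\le\Gamma}|Y_{\rho\sigma}(g)|+C\|g\|_{C^1}/\Gamma . \tag{20}$$

By (1), $\Psi_p$ vanishes on the separable family. Every tangent vector to that family has all $Y_{\rho\sigma}=0$, by (18) and (19) with $n\to\infty$. By (20), $\Pi$ is injective on this eight-dimensional tangent space. The inverse function theorem therefore assigns to our drum a parameter $|\tau|\le C\epsilon$ such that $g=h-h(\tau)$ satisfies $\Pi g=0$.

For $n$ up to a small power of $1/\epsilon$, (1) and (15) give $\Psi_p(h)=\Psi_p(h(\tau))=0$. Subtracting and using (18), we find $|I_{\rho\sigma}(g)|\le n^C\epsilon\|g\|_{C^4}$. Hence

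$$\|g\|_{L^2}\le C\big(\Gamma^Cn^C\epsilon+\Gamma^C/n+1/\Gamma\big)\|g\|_{C^4}.$$

Take $n$ a large fixed power of $\Gamma$, and $\Gamma\approx\epsilon^{-\eta}$ with a small $\eta>0$ independent of $k$. Then $\|g\|_{L^2}\le C\epsilon^\eta\|g\|_{C^4}$. Since $\|g\|_{C^k}$ is bounded, interpolation gives $\|g\|_{C^4}\le C_k\|g\|_{L^2}^{1-5/k}$. Together these imply

$$\|g\|_{C^4}\le C_k\,\epsilon^{\eta(k-5)/5}. \tag{21}$$

The exponent can be made as large as we wish.

Now undo the similarity contained in $\tau$. Minimality of $\epsilon$ gives $\epsilon\le C(|\beta'-\beta|+\omega+\|g\|_{C^4})$. Therefore

$$c\epsilon\le|\beta'-\beta|+\omega\le C\epsilon . \tag{22}$$

The separable drum $\Omega_{h(\tau)}$ opens no crossing. We must detect it through the order of its levels.

### C. Level shifts

Fix constants $t,M$, to be chosen below in that order. Let $K$ be the largest number such that

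$$|\beta'-\beta|K^2\le t,\qquad\omega K^{5/4}\le M . \tag{23}$$

By (22), $K\to\infty$ and $K^2=O(\epsilon^{-8/5})=o(N)$. We may assume that $(\beta'-\beta)K^2$ converges. We consider only modes with $E_v\le4K^2$. The potentials $EU,EV$ then have $C^2$ norm at most $B=CMK^{3/4}$.

For $n^2\gg B$, apply the Liouville transformation with variable $\int\sqrt{a_n+EU}\,dx$. It turns the $x$-equation into $Z''+(1+O(B/n^4))Z=0$. Sturm comparison gives

$$\big\langle\sqrt{a_n+EU}\big\rangle=n\big(1+O(B/n^4)\big).$$

Expanding the square root and using $\langle U\rangle=0$, we obtain

$$a_n(E)=n^2+\frac{E^2\langle U^2\rangle}{4n^2}\big(1+O(B/n^2)\big)+O(B/n^2).$$

Fix a small $\delta>0$, and call a mode *inner* if $n,m\ge\delta\sqrt K$. Uniformly over inner modes,

$$E'_v-E_v=(\beta'-\beta)m^2+\big(1+o(1)\big)\frac{E_v^2}{4}\Big(\frac{\langle U^2\rangle}{n^2}+\frac{\langle V^2\rangle}{\beta m^2}\Big)+o(1). \tag{24}$$

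Call a mode *bulk* if $n,m\ge K^{7/8}$. All but $o(K^2)$ modes are bulk, and for them

$$E'_v-E_v=(\beta'-\beta)m^2+o(1). \tag{25}$$

### D. Almost all modes keep their rank

We use the following theorem [13, Theorem 1.3]. Let $\mathcal Q$ be a real quadratic form of signature $(2,2)$. Suppose there is a $C$ such that $\|\mathcal Q-\mathcal Q'/r\|>r^{-C}$ for all integral forms $\mathcal Q'$ and all $r\ge2$. Dilate a star-shaped region with continuous positive radial function. The number of integer points in it, outside rational isotropic subspaces, at which $\mathcal Q$ lies in a fixed interval is asymptotic to the corresponding volume.

The form $E_w-E_v$ satisfies the hypothesis. In the positive quadrant its only integer zeros have $v=w$. As in [4], write $(n,\alpha m)=\sqrt E(\cos\theta,\sin\theta)$, so that $dn\,dm=dE\,d\theta/2\alpha$. Approximating sectors from inside and outside gives

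$$\begin{aligned}
\#\{v\ne w:\ &s_1K^2\le E_v\le s_2K^2,\ \theta_v\in A,\ \theta_w\in A',\ E_w-E_v\in I\}\\
&=\Big[\frac{(s_2-s_1)\,|A|\,|A'|\,|I|}{4\beta}+o(1)\Big]K^2
\end{aligned} \tag{26}$$

for intervals $A,A'\subset[0,\pi/2]$ and bounded intervals $I$.

Let $v_j$ and $v'_j$ be the modes of rank $j$ for $E$ and $E'$ respectively. Consider the ranks with $E_{v_j}\le3K^2$. "Almost all" will mean all but $o(K^2)$ of them.

*Step 1: almost all levels $E'$ are at least $1/K$ from their neighbours.* Divide the energy range and the angles into small boxes. On each box the shift (25) is constant up to an arbitrarily small error. By (26), only $o(K^2)$ pairs of bulk modes have $|E'_v-E'_w|\le1/K$. Each non-bulk level is adjacent to at most two further gaps.

*Step 2: the products nearly agree.* Take a bulk level isolated as in Step 1. By the Liouville form, its normalized eigenfunction has modulus at least $K^{-C}$ on cores with margins $cK^{-3}$. On these cores it differs from the $j$th eigenfunction of $\Omega_h$ by at most $K^C\|g\|_{C^4}$, by the resolvent and interior estimates used in Section IV B. For large $k$, (21) makes this error negligible. The Faber–Krahn argument of Section II A and (15) give

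$$\nu(v_j)=\nu_j(\Omega_h)\le\nu(v'_j)\quad\text{for almost all }j .$$

By (17), the sets $\{v_j\}$ and $\{v'_j\}$ differ in $o(K^2)$ elements. Every product is $O(K^2)$, so $\sum_j[\nu(v'_j)-\nu(v_j)]=o(K^4)$. Since almost all terms are nonnegative,

$$\nu(v'_j)-\nu(v_j)=o(K^2)\quad\text{for almost all }j. \tag{27}$$

*Step 3: the energies nearly agree.* Let $\mathcal B$ be the union of the intervals of radius $C\delta^2K$ about the numbers $n^2$ and $\beta m^2$. By (17), the two energies $E_v,E'_v$ of a non-inner mode lie in the same one of these intervals.

Define $E''_v=E'_v$ for inner modes and $E''_v=E_v$ otherwise, with ordering $v''_j$. Then $v''_j=v'_j$ whenever $E'_{v'_j}\notin\mathcal B$. Summing (24) gives

$$\sum_v|E''_v-E_v|\le C(t+M^2/\delta)K^2 .$$

Sorting two lists does not increase their $\ell^1$ distance. Hence $\sum_j|E_{v''_j}-E_{v_j}|$ is at most twice this bound.

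Only $O(\delta K^2)$ modes have $E'_v\in\mathcal B$. Indeed, the bulk ones have $E_v$ in a union of $O(\delta^2K^2)$ unit intervals. By (26), the squared numbers of levels in unit intervals sum to $O(K^2)$, and Cauchy–Schwarz gives the claim. Markov's inequality now shows that

$$|E_{v'_j}-E_{v_j}|\le C_{\delta,t,M} \tag{28}$$

for all but $O(\delta K^2)$ ranks.

*Step 4: the modes agree.* We have $\nu(v)=E_v\sin2\theta_v/2\alpha$, and $\{\sin2\theta=\sin2\theta'\}$ is a closed null set. By (26), only $o(K^2)$ pairs of distinct modes can satisfy both (27) and (28). Since $\delta$ is arbitrary,

$$v'_j=v_j\quad\text{for almost all }j. \tag{29}$$

Call a bulk mode *fixed* if it has the same rank in both orderings.

### E. The contradiction

One of the inequalities (23) is an equality. We treat the two cases in turn.

*Case 1: $|\beta'-\beta|K^2=t$.* Consider the sectors $[0,\pi/6]$ and $[\pi/3,\pi/2]$, each with level density $\varrho=\pi/12\alpha$. Let $E$ be uniformly distributed in $[K^2,2K^2]$. By (26), the number of levels of either sector in $[E,E+\Lambda)$ has mean and variance tending to $\varrho\Lambda$. Take $\Lambda=10/\varrho$. By Chebyshev's inequality, the window is empty with probability at most $1/10+o(1)$. By (29), the same bound holds when only fixed modes are counted.

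There are therefore two adjacent windows, each containing fixed modes of both sectors. By (25), the shifts in the two sectors differ by at least $t/2\beta-o(1)$. Choose $t=5\beta\Lambda$. Then two of these modes exchange their order, which is impossible for fixed modes.

*Case 2: $\omega K^{5/4}=M$.* By (16) we may suppose that $\langle V^2\rangle\ge cM^2K^{-5/2}$, the case of $U$ being symmetric. Put $H=5t/\beta$. Take a fixed mode $v$ with $K^2\le E_v\le2K^2$ and $E:=E'_v\notin\mathcal B$. For small $\delta$ there are at least $cK^2$ such modes.

Every mode $w$ with $E'_w\le E$ has $E_w\le E+H$. For inner modes this follows from the sign of the middle term in (24). For the others it follows from $E\notin\mathcal B$.

Choose $n$ with $K\le E-n^2\le5K$. Consider the modes $w=(n,m)$ with

$$E-c_1M^2\sqrt K<E_w\le E .$$

Their $m$ is of order $\sqrt K$, so they are inner for small $\delta$, and there are at least $cM^2-1$ of them. If $c_1=c_1(\alpha)$ is small, (24) lifts them all above $E$. Since $v$ keeps its rank,

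$$\#\{E_w\le E_v\}\le\#\{E'_w\le E\}\le\#\{E_w\le E_v+2H\}-(cM^2-1).$$

Sum over $v$ and use (26). This gives $cM^2-1\le CH$, with constants independent of $M$, which is false for large $M$.

Thus (15) is impossible.

## V. RESULTS

**Theorem 1.** *Let $R$ be any rectangle. Let $n\ge n_0(\alpha)$ be admissible, and let $J$ be the rank of the mode $(n,n)$. For the square one may take $n=3$ and $J=11$. There is a Hausdorff neighbourhood $\mathcal U$ of $R$ in the class of convex domains on which*

$$\nu_J(\Omega)\le n^2,$$

*with equality if and only if $\Omega$ is a rectangle. If $\Omega$ belongs to $\mathcal U$, or is an arbitrary rectangle, and has the nodal sequence of $R$, then $\Omega$ is similar to $R$.*

*Proof.* The inequality is (1). Nearby rectangles give equality because the level is simple, and Section III shows that no other nearby convex domain does.

It remains to compare $R$ with a rectangle of aspect ratio $\alpha'$. For product eigenbases this is Klawonn's theorem [7]. The following variant of his use of primes allows any eigenbasis of the competitor.

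Let $n$ run through the primes admissible for $\alpha'$. By Weyl's law, the count $n^2$ occurs at a rank $J\sim\frac\pi4(\alpha'+1/\alpha')n^2$. The mode of $R$ with this rank must be $(n,n)$, since $(1,n^2)$ and $(n^2,1)$ have ranks of order $n^4$. Thus $\alpha+1/\alpha=\alpha'+1/\alpha'$, and the rectangles are similar. ∎

**Theorem 2.** *Let $\alpha^2$ be Diophantine, as it is for almost every $\alpha$. There are $k$, $\epsilon_0$ and $C$ with the following property. If $\|h\|_{C^k}\le\epsilon_0$ and the first $N$ nodal counts of $\Omega_h$ equal those of $R$, then $\Omega_h$ is similar to a drum $\Omega_{h^*}$ with*

$$\|h^*\|_{C^4}\le CN^{-5/8}.$$

*If all the counts agree, $\Omega_h$ is similar to $R$.*

*Proof.* Failure of the first assertion would produce a sequence satisfying (15). The second follows by letting $N\to\infty$. ∎

The two theorems differ for a reason. For irrational $\alpha^2$, the curved drums of Section IV A can share any prescribed finite number of counts with $R$. So without convexity, no finite list of counts forces a drum to be a rectangle.

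Both results are local, and we do not claim that the exponent $5/8$ is optimal. We have not settled whether Theorem 2 holds for every aspect ratio, or whether a drum far from a rectangle can have its nodal sequence.
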